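\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cs}{\mathbf{S}}
\newcommand{\ca}{\mathbf{A}}
\newcommand{\f}{\infty}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

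\title[The $\beta$-transformation with a hole at $0$]{The $\beta$-transformation with a hole at $0$: a short proof of the regularity of the critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\beta>1$, let $K_\beta(t)$ be the set of points whose orbit under $x\mapsto\beta x\pmod 1$ stays out of $[0,t)$, and let $\tau(\beta)$ be the least $t$ for which this set has Hausdorff dimension zero. Allaart and Kong proved that $\tau$ is left continuous, that its discontinuities are upward jumps and form a countably infinite set, and that off a closed set of Hausdorff dimension zero it is locally real-analytic, strictly convex and strictly decreasing. Their proof first calculates $\tau$ by means of substitutions of Farey words. We give a short, self-contained proof that needs neither Farey words nor renormalization and treats all $\beta>1$ at once. It shows that the exceptional set even has packing dimension zero. As a by-product we obtain a single formula for $\tau(\beta)$, valid for every $\beta>1$.
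\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>1$, and let $T_\beta(x):=\beta x-\lfloor\beta x\rfloor$ for $x\in[0,1]$ be the $\beta$-transformation. The {\em survivor set} of the hole $[0,t)$ is
\[
K_\beta(t):=\{x\in[0,1): T_\beta^n(x)\ge t\ \ \forall n\ge 0\},\qquad t\in[0,1].
\]
It shrinks as $t$ grows, and its Hausdorff dimension vanishes from the {\em critical value}
\[
\tau(\beta):=\min\{t>0:\dim_H K_\beta(t)=0\}
\]
onward. (The existence of this minimum will also come out of our argument.) The following theorem is due to Allaart and Kong, who treated $\beta\le 2$ in \cite{AK1} and the general case in \cite[Theorem 1.1]{AK2}.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item At every $\beta>1$ the function $\tau$ is left continuous and has a right-hand limit $\tau(\beta+)$. Its set of discontinuities is countably infinite.
\item All jumps are upward: $\tau(\beta+)\ge\tau(\beta)$ for every $\beta>1$.
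\item For some open set $O\subseteq(1,\f)$ with $\dim_H\big((1,\f)\setminus O\big)=0$, the restriction of $\tau$ to any component of $O$ is real-analytic, strictly convex and strictly decreasing.
\end{enumerate}
\end{theorem}

In \cite{AK1,AK2} this theorem is read off from a complete calculation of $\tau$. Farey words and a substitution operator are used to split $(1,\f)$ into basic intervals and three kinds of exceptional sets. The value of $\tau$ is found on each piece, the dimension of each exceptional set is estimated, and continuity is then checked from the resulting formulas.

The purpose of this article is to prove Theorem \ref{thm:main} without calculating $\tau$. The proof has three steps.
\begin{enumerate}[(1)]
\item A survivor set of positive dimension contains a horseshoe that stays away from $t$ and from $1$. Its digit sequences remain admissible when $\beta$ is increased, or slightly decreased. So $\tau(\beta)$ has an expansion $\bc(\beta)$ that is non-decreasing and left continuous in $\beta$. With one family of examples, this gives (i) and (ii).
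\item If the orbit of $1$ enters $(0,\tau(\beta))$, then $\bc$ is constant near $\beta$. There $\tau$ is a power series in $1/\beta$ with nonnegative coefficients.
\item For any other $\beta$, the expansion of $1$ lies in a subshift of dimension zero, essentially by the definition of $\tau(\beta)$. The union of {\em all} such subshifts still has dimension zero. This completes (iii).
\end{enumerate}
The only outside results needed are the textbook facts on dimension listed in Section \ref{sec:prelim}.

\begin{remark}
Step (3) shows that $(1,\f)\setminus O$ has packing dimension zero. This is more than is proved in \cite[Theorem 3.2]{AK2}, where the infinitely renormalizable bases are shown to have Hausdorff dimension zero. The method also leads to a formula for $\tau(\beta)$ for all $\beta>1$ (Theorem \ref{thm:formula}). We do not reprove the labeling of the components of $O$ and of the jumps by Farey words, nor the results of \cite{AK2} on the bifurcation set; these are not part of Theorem \ref{thm:main}.
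\end{remark}

\subsection{Related literature}

Holes at $0$ for expanding circle maps go back to Urba\'nski \cite{U}. Kalle et al.~\cite{KKLL} took up the $\beta$-transformation with $\beta\le2$, gave bounds for $\tau(\beta)$, and asked for its value. For two-letter alphabets, the threshold between zero and positive entropy in lexicographically defined subshifts was described by Labarca and Moreira \cite{LM}, by Glendinning and Sidorov \cite{GS}, and more simply by Komornik, Steiner and Zou \cite{KSZ}. Like \cite{AK1,AK2}, these works rest on renormalization. Recent dimension formulas for such survivor sets can be found in \cite{KLX,LSZ}.

Each of our three steps adapts a known idea. That horseshoes account for the entropy of an interval map, and so make it lower semicontinuous, is due to Misiurewicz and Szlenk \cite{MS}. Raith \cite{R1,R2} proved corresponding continuity results for the dimension of survivor sets. Theorem \ref{thm:horseshoe} is a weak statement of this kind. We prove it directly by the interval-growing argument familiar from Lorenz maps (see Williams \cite{W}), with Hausdorff content in place of length. Step (2) is a version of the principle, used in \cite{U,KKLL} and elsewhere, that a survivor set is stable under moving an endpoint whose orbit falls into the hole. Step (3) uses the covering argument of Furstenberg \cite[Proposition III.1]{Fu} and a standard estimate in the parameter $\beta$ (cf.~Schmeling \cite{S}). For numbers with zero-entropy expansions in an integer base, see Mauduit and Moreira \cite{MM}. Our contribution is to show that these general arguments are enough for Theorem \ref{thm:main}.

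\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:critical} we state Theorems \ref{thm:horseshoe} and \ref{thm:O} and deduce Theorem \ref{thm:main} from them. These two theorems are proved in Sections \ref{sec:horseshoe} and \ref{sec:O}. Section \ref{sec:formula}, which is not needed for Theorem \ref{thm:main}, derives the formula for $\tau(\beta)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sequences and dimension}

A {\em sequence} $\z=z_1z_2\dots$ always means a bounded sequence of nonnegative integers. We write $\si$ for the left shift and $\prec,\lle$ for the lexicographical order on sequences, or on words of equal length. Two sequences are at distance $2^{-n}$ if their longest common prefix has length $n$. A {\em subshift} is a nonempty closed set $Y\subseteq\{0,\dots,M\}^\N$, for some $M$, with $\si(Y)\subseteq Y$. Every nonempty subset of $\{0,\dots,M\}^\N$ has a lexicographical supremum and infimum, and both lie in its closure. In particular, a subshift $Y$ has a least element $\min Y$. For a finite set $W$ of words, $W^\N$ is the set of infinite concatenations of words from $W$.

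The packing dimension $\dim_P F$ is the infimum of those $s$ for which $F$ can be covered by countably many sets of upper box dimension at most $s$. We use the following standard facts (see \cite{Fa}).
\begin{itemize}
\item We have $\dim_H\le\dim_P$. For either dimension, countable unions and H\"older images of sets of dimension zero have dimension zero.
\item If $0<s<\dim_H F$, then the Hausdorff content $\inf\{\sum_i(\operatorname{diam}U_i)^s:F\subseteq\bigcup_iU_i\}$ is positive.
\item A self-similar set in $\mathbb R$ made of two disjoint copies of itself has positive Hausdorff dimension. So does $\{\bu,\bv\}^\N$, if neither of the words $\bu,\bv$ is a prefix of the other.
\end{itemize}

\subsection{Greedy expansions}

Put $\pi_\beta(\z):=\sum_{i\ge1}z_i\beta^{-i}$. This is non-increasing in $\beta$ and jointly continuous on each set $(1,\f)\times\{0,\dots,M\}^\N$. The {\em greedy expansion} $b(x,\beta)$ of $x\in[0,1]$ has $i$th digit $\lfloor\beta T_\beta^{i-1}(x)\rfloor$, and it satisfies $\pi_\beta(\si^n b(x,\beta))=T_\beta^n(x)$ for all $n\ge0$. For $t\in[0,1]$ let
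\[
X_\beta(t):=\{\z: t\le\pi_\beta(\si^n\z)\le1\ \ \forall n\ge0\},\qquad X_\beta:=X_\beta(0).
\]
The digits of these sequences are at most $\beta$, so $X_\beta(t)$ is a subshift unless it is empty. Since $\beta\pi_\beta(\z)=z_1+\pi_\beta(\si\z)$, every $\z\in X_\beta$ satisfies
\begin{equation}\label{eq:conj}
T_\beta(\pi_\beta(\z))=\begin{cases}\pi_\beta(\si\z)&\text{if }\pi_\beta(\si\z)<1,\\ 0&\text{if }\pi_\beta(\si\z)=1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:coding}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The map $\pi_\beta$ is non-decreasing on $X_\beta$.
\item If $t>0$ and $Y\subseteq X_\beta(t)$, then $\dim_HY=0$ if and only if $\dim_H\pi_\beta(Y)=0$.
\item The set $\pi_\beta(X_\beta(t))\setminus K_\beta(t)$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\z\prec\z'$ in $X_\beta(t)$ first differ in the $n$th digit. Then
\[
\beta^{1-n}\ge\pi_\beta(\z')-\pi_\beta(\z)=\beta^{-n}\big(z_n'-z_n+\pi_\beta(\si^n\z')-\pi_\beta(\si^n\z)\big)\ge t\beta^{-n}.
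\]
For $t=0$ this gives (i). For $t>0$ it shows that $\pi_\beta$ is bi-H\"older on $X_\beta(t)$, which gives (ii). Finally, if $\z\in X_\beta(t)$ and $\pi_\beta(\z)\notin K_\beta(t)$, then by \eqref{eq:conj} we have $\pi_\beta(\si^n\z)=1$ for some $n\ge0$. So $\pi_\beta(\z)$ is determined by the finite word $z_1\dots z_n$, and (iii) follows.
\end{proof}

\section{The critical value $\tau(\beta)$}\label{sec:critical}

We describe $\tau(\beta)$ through the families
\[
\cH_\beta(t):=\{Y: Y\text{ is a subshift},\ \dim_HY>0,\ \pi_\beta(Y)\subseteq(t,1)\},\qquad \cH_\beta:=\cH_\beta(0).
\]
Their members are subsets of $X_\beta$. Because $Y$ is compact and $(t,1)$ is open, the condition $Y\in\cH_\beta(t)$ persists under small changes of $\beta$.

\begin{theorem}\label{thm:horseshoe}
Let $\beta>1$ and $t\in[0,1]$. Then $\dim_HK_\beta(t)>0$ if and only if $\cH_\beta(t)\ne\emptyset$.
\end{theorem}

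Taking $t=0$ shows that $\cH_\beta\neq\emptyset$, so we can define the {\em critical sequence}
\[
\bc(\beta):=\sup\{\min Y:Y\in\cH_\beta\}\in X_\beta.
\]
By Lemma \ref{lem:coding} (i) and continuity, $\pi_\beta(\bc(\beta))=\sup_{Y\in\cH_\beta}\min\pi_\beta(Y)>0$. Theorem \ref{thm:horseshoe} says that $\dim_HK_\beta(t)>0$ exactly when $t$ is strictly below this number. Hence the minimum defining $\tau(\beta)$ exists, and
\begin{equation}\label{eq:tau}
\tau(\beta)=\pi_\beta(\bc(\beta))=\sup_{Y\in\cH_\beta}\min\pi_\beta(Y)>0.
\end{equation}
Again by Lemma \ref{lem:coding} (i), the members of $\cH_\beta(t)$ have larger minima than the other members of $\cH_\beta$. Thus
\begin{equation}\label{eq:c-t}
\bc(\beta)=\sup\{\min Y:Y\in\cH_\beta(t)\}\qquad\text{whenever }0\le t<\tau(\beta).
\end{equation}

The open set in Theorem \ref{thm:main} will be
\[
O:=\{\beta>1:\ 0<T_\beta^n(1)<\tau(\beta)\text{ for some }n\ge1\}.
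\]

\begin{theorem}\label{thm:O}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The set $O$ is open, and $\bc$ is locally constant on $O$.
\item $\dim_P\big((1,\f)\setminus O\big)=0$.
\end{enumerate}
\end{theorem}

We also need infinitely many jumps. The simplest of those found in \cite[Theorem 3.8]{AK2} can be checked by hand.

\begin{proposition}\label{prop:jumps}
For $k\ge1$ an integer, let $\beta_k>1$ be the solution of $\frac{k}{\beta-1}+\frac1\beta=1$. Then $\tau$ is discontinuous at $\beta_k$.
\end{proposition}

\begin{proof}
Let $x\in K_{\beta_k}(k/\beta_k)$. All greedy digits of $x$ are at least $k$. If one of them exceeded $k$, then some $T_{\beta_k}^n(x)$ would be at least $\pi_{\beta_k}((k+1)k^\f)=1$, which is impossible. So $b(x,\beta_k)=k^\f$, and therefore $\tau(\beta_k)\le k/\beta_k$.

Now let $\ga>\beta_k$. Let $Y$ be the subshift of $\{k,k+1\}^\N$ in which any two occurrences of $k+1$ are at least $N$ places apart. It contains $\{k^N,(k+1)k^{N-1}\}^\N$, so $\dim_HY>0$. If $N$ is large, then
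\[
\frac{k}{\ga-1}\le\pi_\ga(\z)\le\frac{k}{\ga-1}+\frac{1}{\ga(1-\ga^{-N})}<1\qquad\forall\,\z\in Y.
\]
By \eqref{eq:tau}, $\tau(\ga)\ge k/(\ga-1)$. As $\ga\searrow\beta_k$, this bound tends to $k/(\beta_k-1)>k/\beta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A subshift $Y$ of positive dimension belongs to $\cH_\beta$ if and only if $0^\f\notin Y$ and $\max\pi_\beta(Y)<1$. This maximum is continuous and non-increasing in $\beta$. Hence
\begin{equation}\label{eq:left}
\cH_\beta=\bigcup_{1<\ga<\beta}\cH_\ga,\qquad\text{and so}\qquad \bc(\beta)=\sup_{1<\ga<\beta}\bc(\ga).
\end{equation}
Thus $\bc$ is non-decreasing and left continuous, and being monotone it has right-hand limits. By \eqref{eq:tau} and the joint continuity of $\pi$, the function $\tau$ is also left continuous with right-hand limits. A real function with one-sided limits everywhere has at most countably many discontinuities, and Proposition \ref{prop:jumps} supplies infinitely many. This proves (i).

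For $\ga>\beta$ we have $\bc(\beta)\in X_\beta\subseteq X_\ga$, so Lemma \ref{lem:coding} (i) gives $\tau(\ga)=\pi_\ga(\bc(\ga))\ge\pi_\ga(\bc(\beta))$. Letting $\ga\searrow\beta$ proves (ii).

By Theorem \ref{thm:O}, the set $O$ is open, its complement has Hausdorff dimension zero, and on each component of $O$ we have $\tau(\beta)=\sum_{i\ge1}c_i\beta^{-i}$ for a fixed sequence $(c_i)$. The coefficients are bounded, nonnegative and not all zero. So this function is real-analytic with $\tau'<0<\tau''$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:horseshoe}}\label{sec:horseshoe}

Write $T:=T_\beta$ and $K:=K_\beta(t)$. If $Y\in\cH_\beta(t)$, then $\pi_\beta(Y)\subseteq K$ by \eqref{eq:conj}. By compactness $Y\subseteq X_\beta(t')$ for some $t'>0$, so $\dim_HK>0$ by Lemma \ref{lem:coding} (ii).

For the converse, suppose $0<s<\dim_HK$, and define
\[
m(A):=\inf\Big\{\sum_i(\operatorname{diam}U_i)^s: K\cap A\subseteq\bigcup_iU_i\Big\},\qquad A\subseteq[0,1].
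\]
This set function is monotone and countably subadditive, it vanishes on points, and $0<m([0,1])\le1$. In this section, an {\em interval} is a nonempty open subinterval of $(t,1)$. Let
\[
G_k:=\{x\in(t,1): T^j(x)>t\text{ for }0\le j\le k\},\qquad k\ge0.
\]
Then $G_0=(t,1)$ and $G_{k+1}=G_0\cap\bigcup_{d=0}^{\lfloor\beta\rfloor}(d+G_k)/\beta$. By induction, $G_k$ is a finite union of disjoint intervals, on each of which the first $k$ greedy digits are constant and $T^k$ is affine with slope $\beta^k$. The set $K\setminus G_k$ is finite, since each of its points satisfies $T^j(x)=t$ for some $j\le k$.

Say that an interval $I$ {\em covers} an interval $J$ if $J=T^k(I')$ for some $k\ge0$ and some interval $I'\subseteq I\cap G_k$. This relation is transitive, and an interval covers each of its subintervals. Fix $n$ with $\beta^{ns}\ge4$, and let $\cP$ be the set of components $P$ of $G_n$ with $m(P)>0$. Then $\cP$ is finite and $m([0,1]\setminus\bigcup\cP)=0$. In particular, $\cP\ne\emptyset$.

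\begin{lemma}\label{lem:growth}
Every interval $I$ with $m(I)>0$ covers a member of $\cP$.
\end{lemma}

\begin{proof}
If $I$ contains a member of $\cP$, we are done. Otherwise $I$ meets at most two members, so $m(I\cap P)\ge m(I)/2$ for some $P\in\cP$. Now $I$ covers the interval $J:=T^n(I\cap P)$, and since $T(K)\subseteq K$,
\[
m(J)\ge\beta^{ns}m(I\cap P)\ge2m(I).
\]
Repeat the argument with $J$ in place of $I$. As $m\le1$, the process must stop.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:horseshoe}]
Choose $P\in\cP$ covering the fewest members of $\cP$. If $P$ covers $Q\in\cP$, then by transitivity and minimality $Q$ covers the same members as $P$, including $P$ itself. So by Lemma \ref{lem:growth}, every interval $I\subseteq P$ with $m(I)>0$ covers $P$.

The points of $P$ that have an $m$-null neighborhood form an $m$-null set, by countable subadditivity. Since $m(P)>0$, there are infinitely many other points in $P$. Take small intervals around two of them; both cover $P$. We obtain intervals $J_0,J_1$ whose closures are disjoint and lie in $P$, and integers $k_0,k_1$, such that
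\[
J_i\subseteq G_{k_i}\qquad\text{and}\qquad T^{k_i}(J_i)=P,\qquad i=0,1.
\]
Here $k_i\ge1$, because $J_i\ne P$. Let $\bu_i$ be the word formed by the first $k_i$ greedy digits on $J_i$. The similarity $f_i(x):=\pi_\beta(\bu_i0^\f)+\beta^{-k_i}x$ maps $P$ onto $J_i$. Hence the self-similar set $C=\pi_\beta(\{\bu_0,\bu_1\}^\N)$ generated by $f_0,f_1$ lies in $\overline{J_0}\cup\overline{J_1}\subseteq P$. It follows that $f_i(C)\subseteq J_i$ and $\dim_HC>0$. Consider the subshift
\[
Y:=\big\{\si^j(\bu_i\z):\ i\in\{0,1\},\ 0\le j<k_i,\ \z\in\{\bu_0,\bu_1\}^\N\big\}.
\]
For such $i,j,\z$ we have $\pi_\beta(\bu_i\z)\in J_i\subseteq G_{k_i}$, so $\pi_\beta(\si^j(\bu_i\z))=T^j(\pi_\beta(\bu_i\z))\in(t,1)$. Thus $C\subseteq\pi_\beta(Y)\subseteq(t,1)$, and $Y\in\cH_\beta(t)$ by Lemma \ref{lem:coding} (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:O}}\label{sec:O}

\begin{proof}[Proof of Theorem \ref{thm:O} (i)]
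Let $\beta\in O$, and choose $n$ and $t$ with $0<T_\beta^n(1)<t<\tau(\beta)$. None of $T_\beta(1),\dots,T_\beta^n(1)$ is zero, and the fractional part is continuous away from the integers. So $\ga\mapsto T_\ga^n(1)$ is continuous at $\beta$. Moreover, a fixed member of $\cH_\beta(t)$ belongs to $\cH_\ga(t)$ for all $\ga$ near $\beta$. Hence there is an open interval $U\ni\beta$ such that
\begin{equation}\label{eq:U}
0<T_\ga^n(1)<t<\tau(\ga)\qquad\forall\,\ga\in U.
\end{equation}
In particular, $U\subseteq O$.

Let $\ga_1<\ga_2$ in $U$ and $Y\in\cH_{\ga_2}(t)$. We claim that $Y\in\cH_{\ga_1}$. If not, the intermediate value theorem gives $\ga\in[\ga_1,\ga_2)$ with $\max\pi_\ga(Y)=1$. Since $\pi_\ga\ge\pi_{\ga_2}$, we then have $1\in\pi_\ga(Y)\subseteq(t,1]$. By \eqref{eq:conj}, $T_\ga$ maps $\pi_\ga(Y)\cup\{0\}$ into itself. So $T_\ga^n(1)\in(t,1]\cup\{0\}$, contradicting \eqref{eq:U}.

The claim and \eqref{eq:c-t} give $\bc(\ga_2)\lle\bc(\ga_1)$. The reverse inequality holds because $\cH_{\ga_1}\subseteq\cH_{\ga_2}$. Hence $\bc$ is constant on $U$.
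\end{proof}

\begin{lemma}\label{lem:union}
The union $Z$ of all subshifts of Hausdorff dimension zero satisfies $\dim_PZ=0$.
\end{lemma}

\begin{proof}
Fix $s>0$, and let $Y$ be a subshift with $\dim_HY=0$. By compactness there is a finite set $W$ of words such that each sequence in $Y$ begins with a word from $W$, and
\[
\lambda:=\sum_{\w\in W}2^{-s|\w|}<1.
\]
Since $\si(Y)\subseteq Y$, we get $Y\subseteq W^\N$. The sum of $2^{-s|\bv|}$ over all finite concatenations $\bv$ of words from $W$ is at most $1/(1-\lambda)$. So at most $2^{s\ell}/(1-\lambda)$ of them have length $\le\ell$. Taking $\ell=n+\max_{\w\in W}|\w|$, we see that the number of prefixes of length $n$ in $W^\N$ is at most a constant times $2^{sn}$. Thus $W^\N$ has upper box dimension at most $s$. There are only countably many finite sets of words, so $\dim_PZ\le s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:O} (ii)]
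Let $\beta\notin O$. If $T_\beta^n(1)=0$ for some $n$, then $b(1,\beta)$ ends in $0^\f$ and lies in a finite subshift. Otherwise $T_\beta^n(1)\ge\tau(\beta)$ for all $n$, so $b(1,\beta)\in X_\beta(\tau(\beta))$. This subshift has Hausdorff dimension zero by Lemma \ref{lem:coding} (ii) and (iii), because $\tau(\beta)>0$ and $\dim_HK_\beta(\tau(\beta))=0$. In both cases $b(1,\beta)\in Z$.

It remains to pass from sequences to bases. Let $1<q\le\beta<\ga$, and suppose that $b(1,\beta)$ and $b(1,\ga)$ share the prefix $d_1\dots d_n$, where $n\ge1$. Since $d_1\ge1$,
\[
\frac1\beta-\frac1\ga\le\sum_{i=1}^nd_i(\beta^{-i}-\ga^{-i})=\ga^{-n}T_\ga^n(1)-\beta^{-n}T_\beta^n(1)\le q^{-n}.
\]
So the map $b(1,\beta)\mapsto1/\beta$, for $\beta\ge q$, is well defined and H\"older continuous. By Lemma \ref{lem:union}, the set $\{1/\beta:\beta\in[q,\f)\setminus O\}$ has packing dimension zero. Since $q>1$ is arbitrary and $x\mapsto1/x$ is locally Lipschitz, $\dim_P((1,\f)\setminus O)=0$.
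\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{A formula for the critical value}\label{sec:formula}

We end by showing that the critical sequence can be identified with little extra work. A word $\cs$ is {\em Lyndon} if it is strictly smaller than each of its nontrivial cyclic permutations. Equivalently, each nonempty proper suffix of $\cs$ is strictly larger than the prefix of the same length \cite[Section 5.1]{Lo}. In particular, a Lyndon word other than $0$ does not end in $0$. As in \cite{AK2}, $\LL(\cs)$ is the largest cyclic permutation of $\cs$, and $\w^-$ is the word $\w$ with its last digit lowered by one. Let $\cL_\beta$ be the set of Lyndon words $\cs\ne0$ with $\pi_\beta(\si^j\cs^\f)<1$ for all $j\ge0$. These words code the nonzero periodic orbits of $T_\beta$.

\begin{theorem}\label{thm:formula}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Let $\beta\in O$, let $\bd=d_1d_2\ldots:=b(1,\beta)$, and let $n$ be least with $T_\beta^n(1)<\tau(\beta)$. Then $d_1\dots d_n^-=\LL(\cs)$ for some $\cs\in\cL_\beta$, and $\bc(\beta)=\cs^-\LL(\cs)^\f$.
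\item For every $\beta>1$,
\[
\tau(\beta)=\sup_{\cs\in\cL_\beta}\pi_\beta\big(\cs^-\LL(\cs)^\f\big).
\]
\end{enumerate}
\end{theorem}

The sequence $\cs^-\LL(\cs)^\f$ is the one Allaart and Kong found on their basic intervals. The subshifts in the next lemma are taken from their proof of \cite[Theorem 3.4 (i)]{AK2}.

\begin{lemma}\label{lem:lower}
If $\cs\in\cL_\beta$ and $\ca=\LL(\cs)$, then $\cs^-\ca^\f\in X_\beta$ and $\cs^-\ca^\f\lle\bc(\beta)$.
\end{lemma}

\begin{proof}
Write $\ca=\bu\bv$ and $\cs=\bv\bu=s_1\dots s_p$ with $\bu$ nonempty. For $N\ge1$, let $Y_N$ consist of all shifts of sequences in $\{\ca^N\bu^-,\ca^{N+1}\bu^-\}^\N$. This is a subshift of positive dimension. Each of its elements has the form $\w^-\z$, where $\w$ is a nonempty suffix of a power of $\cs$, and $\z\in Y_N$ begins with $\ca^N$. If $\mu:=\max\pi_\beta(Y_N)$ is attained at $\w^-\z$, then
\[
\mu=\pi_\beta(\w0^\f)+\beta^{-|\w|}(\pi_\beta(\z)-1)<1+\beta^{-|\w|}(\mu-1),
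\]
so $\mu<1$.

If $|\w|\ne p$, then the first $p$ digits of $\w^-\z$ form a word $\lge\cs$. Indeed, for $|\w|>p$ they form a cyclic permutation of $\cs$. For $|\w|=r<p$ we have $\w^-\lge s_1\dots s_r$ because $\cs$ is Lyndon, and $\ca$ begins with a word $\lge s_{r+1}\dots s_p$ by maximality. So $\min Y_N$ has $\w=\cs$, and it begins with $\cs^-\ca^N$. Thus $Y_N\in\cH_\beta$ and $\min Y_N\to\cs^-\ca^\f$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
(i) Put $x_j:=T_\beta^j(1)=\pi_\beta(\si^j\bd)$, so that $0<x_n<\tau(\beta)\le x_j$ for $0\le j<n$. Then $d_n=\beta x_{n-1}-x_n>0$, and we can set $\ca:=d_1\dots d_n^-$. For $0<j<n$ we have $x_j<1$, hence $\si^j\bd\prec\bd$, and hence $d_{j+1}\dots d_n^-\prec d_1\dots d_{n-j}$. So $\ca$ is strictly larger than its nontrivial cyclic permutations, and $\ca=\LL(\cs)$ for a Lyndon word $\cs$. With $a:=\pi_\beta(\ca^\f)$ we have
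\[
\pi_\beta(\si^j\ca^\f)=x_j-\beta^{j-n}(x_n+1-a),\qquad0\le j<n.
\]
The case $j=0$ reads $(1-a)(\beta^n-1)=x_n$. So $a<1$, and all these values are less than $1$.

Let $Y\in\cH_\beta(x_n)$. We claim that for $0\le j<n$,
\begin{equation}\label{eq:prefix}
\z\in Y,\ \ \pi_\beta(\z)<x_j\quad\Longrightarrow\quad z_1\dots z_{n-j}\lle d_{j+1}\dots d_n^-.
\end{equation}
Indeed, $\z\prec\si^j\bd$ by Lemma \ref{lem:coding} (i), and $\z$ cannot begin with $d_{j+1}\dots d_n$, since then $\pi_\beta(\si^{n-j}\z)<x_n$. Applying \eqref{eq:prefix} with $j=0$ to all shifts of $\z$ shows that $\z\lle\ca^\f$ for every $\z\in Y$. In particular $\ca\ne0$, so $\cs\in\cL_\beta$.

Let $\y:=\min Y$. The set $K_\beta(\pi_\beta(\y))$ contains $\pi_\beta(Y)$ and so has positive dimension. Hence $\pi_\beta(\y)<\tau(\beta)$, and $\y\prec\bc(\beta)$. Now \eqref{eq:prefix}, for the index $j$ with $\si^j\ca^\f=\cs^\f$, gives
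\[
\y\lle d_{j+1}\dots d_n^-\ca^\f=\cs^\f.
\]
Since $Y$ was arbitrary, $\bc(\beta)\lle\cs^\f$ by \eqref{eq:c-t}, so in fact $\y\prec\cs^\f$. Some shift of $\y$ therefore begins with a word of length $n$ that is $\lle\cs^-$. That shift is $\lle\cs^-\ca^\f$, and by minimality so is $\y$. Using \eqref{eq:c-t} again we get $\bc(\beta)\lle\cs^-\ca^\f$, and Lemma \ref{lem:lower} gives equality.

(ii) The supremum is at most $\tau(\beta)$ by Lemmas \ref{lem:lower} and \ref{lem:coding} (i). By Theorem \ref{thm:O} (ii) the set $O$ is dense, so we may let $\ga\nearrow\beta$ within $O$. By part (i), each $\bc(\ga)$ has the form $\cs^-\LL(\cs)^\f$ with $\cs\in\cL_\ga\subseteq\cL_\beta$. By \eqref{eq:left}, $\pi_\beta(\bc(\ga))\to\pi_\beta(\bc(\beta))=\tau(\beta)$.
\end{proof}

\begin{example}
Let $k\ge1$ be an integer, and suppose $0<\beta-k-1<\frac{k}{\beta-1}-\frac1\beta$. The one-letter word $k$ lies in $\cL_\beta$, so $\tau(\beta)\ge\pi_\beta((k-1)k^\f)=\frac{k}{\beta-1}-\frac1\beta>T_\beta(1)>0$. Theorem \ref{thm:formula} (i) applies with $n=1$ and gives $\tau(\beta)=\frac{k}{\beta-1}-\frac1\beta$. This recovers the value of $\tau$ on the interior of the basic interval $I^k$ of \cite{AK2}.
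\end{example}

\end{document}
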